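\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{mques}{Motivating Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mk}{\mathfrak{m}}

\begin{document}

\title{Legendrian Cable Links of Arbitrary Knot Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ordered Legendrian and transverse cable links of every knot type, at every slope, in terms of the corresponding cable knot and the solid tori whose dividing slope is the cabling slope. Neither uniform thickness nor Legendrian simplicity is assumed. The links fall into two classes. A link in the first class is determined by its classical invariants, one Legendrian knot, and a linear or cyclic ordering of some of its components. A link in the second class lies in a canonical non-thickenable solid torus and is determined by a marked chord diagram.

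For positive torus knots we make the classification explicit. As a consequence, for each odd $n\geq 3$ there is an $n$-component link that is neither Legendrian nor transversely simple, although all of its proper sublinks are both.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot type in $(S^3,\xi_{std})$. For $n\geq 2$, $p\geq 1$ and $\gcd(p,q)=1$, the cable link $K_{(np,nq)}$ consists of $n$ coherently oriented curves of slope $q/p$ on the boundary of a neighborhood of $K$. Each of them runs $p$ times along the Seifert longitude and has the knot type $K_{(p,q)}$. Dalton, Etnyre, and Traynor \cite{DET} organized the study of the Legendrian representatives of these links around three problems.

\begin{mques}\leavevmode
\begin{enumerate}
\item {\em Realization:} Which Thurston-Bennequin invariants $tb$ and rotation numbers $r$ can the components have?
\item {\em Unordered classification:} When are two representatives with the same invariants Legendrian isotopic?
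\item {\em Ordered classification:} Which permutations of the components come from Legendrian isotopies?
\end{enumerate}
\end{mques}

\noindent
{\bf History:} Restrictions on permuting parallel Legendrian knots were found by Traynor \cite{Tr} in $J^1(S^1)$, and by Mishachev \cite{Mi} and Ng \cite{Ng} in $S^3$. Ding and Geiges \cite{DG07,DG10} classified several families of two-component links. In \cite{DET} the three questions are answered for torus links, and for cables of knot types that are both Legendrian simple and uniformly thick. Chatterjee, Etnyre, Min, and Rodewald \cite{CEMR} extended much of this to uniformly thick knot types that are not simple. They also treated every $K$ when $q/p>\lceil\omega(K)\rceil$, where $\omega$ is the contact width. At the remaining slopes these arguments depend on uniform thickness. Question~2 of \cite{DET} asks what happens without it, and positive torus knots are proposed there as a first case.

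\vskip .1in
\noindent
{\bf New results:} We answer the three questions for all $K$ and all $q/p$. The main points are these.
\begin{enumerate}
\item A link built from parallel copies of one Legendrian knot has a well-defined lowest common destabilization of its components. This knot and the classical invariants determine the unordered link.
\item Without uniform thickness, there can be links that are not built in this way. All of them come from non-thickenable solid tori with more than two dividing curves, and the link determines the solid torus.
\item Such links occur for positive torus knots, but only once the number of components passes an explicit threshold.
\end{enumerate}

\subsection{Ordinary links}

If $K$ is the $(u,v)$-cable of a possibly trivial knot $K'$, with $u\geq2$, then $K_{(n,nuv)}=K'_{(nu,nv)}$, and we always use the second description. Thus we assume throughout that
\begin{equation}\label{conv}
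K \text{ is nontrivial, and } q/p\neq uv \text{ if $K$ is a $(u,v)$-cable.}
\end{equation}
The only cable links that this leaves out are unlinks and the torus links classified in \cite{DET}.

For a Legendrian representative $\Lambda$ of $K_{(p,q)}$, put $tw(\Lambda)=tb(\Lambda)-pq$, and let $N(\Lambda)$ be a standard neighborhood. A {\em stabilization} of a link is the result of applying any number of the operations $S_\pm$, possibly none, to its individual components.

\begin{definition}\label{std}
Let $t=tw(\Lambda)$. The {\em standard link} $C_n(\Lambda)$ is the representative of $K_{(np,nq)}$ given by
\begin{itemize}
\item $n$ ruling curves of slope $pq$ on $\partial N(\Lambda)$, if $t<0$;
\item the $n$-copy $n\Lambda$, ordered in the direction of the Reeb flow, if $t=0$;
\item $\Lambda$ together with $n-1$ ruling curves of slope $pq$ on $\partial N(\Lambda)$, if $t>0$.
\end{itemize}
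A Legendrian representative $L=(\Lambda_1,\dots,\Lambda_n)$ of $K_{(np,nq)}$ is {\em ordinary} if, after relabeling, it is isotopic to a stabilization of some $C_n(\Lambda)$. Otherwise it is {\em exceptional}. Such a $\Lambda$ is a {\em root} of $L$ if, for both signs,
\begin{equation}\label{root}
tb(\Lambda)\pm r(\Lambda)=\max_i\,\bigl(tb(\Lambda_i)\pm r(\Lambda_i)\bigr).
\end{equation}
\end{definition}

For $t\leq 0$, every component of $C_n(\Lambda)$ is isotopic to $\Lambda$. For $t>0$, the link is the twisted $n$-copy of \cite{DET}, and its ruling curves have $tw=-t$ and rotation number $r(\Lambda)$ \cite[Lemma~5.7]{DET}.

\begin{theorem}[Realization and Unordered Classification]\label{unordered}\leavevmode
\begin{enumerate}
\item Every Legendrian representative of $K_{(np,nq)}$ has the same classical invariants as an ordinary one. If some component has $tb>pq$, then the link is itself ordinary.
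\item Every ordinary link has a root, and the root is unique up to Legendrian isotopy.
\item Two ordinary links are Legendrian isotopic as unordered links if and only if their roots are Legendrian isotopic and their components can be paired so as to have equal $tb$ and $r$.
\end{enumerate}
\end{theorem}

The root need not be a component. For instance, stabilizing one component of $2\Lambda$ positively and the other negatively gives a link with root $\Lambda$. Links of this form were used in \cite{CEMR} to show that stabilized links need not be determined by their components.

\begin{theorem}[Ordered Classification]\label{ordered}\leavevmode
\begin{enumerate}
\item Suppose $tw(\Lambda)=0$. Either, for every $n$, the permutations of $n\Lambda$ realized by Legendrian isotopies are exactly the cyclic ones, or, for every $n$, only the identity is realized. In the first case we call $\Lambda$ {\em cyclic}. This happens if and only if $\Lambda$ is isotopic to a Legendrian divide of a solid torus in the knot type $K$ that has four dividing curves of slope $q/p$ and whose exterior contains bypasses cancelling two different pairs of Legendrian divides.
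\item Let $L$ and $L'$ be ordinary links with root $\Lambda$ whose corresponding components have equal $tb$ and $r$. Let $Z$ be the set of indices of the components with $tb=pq$. If $Z$ is empty, then $L$ and $L'$ are isotopic as ordered links. Otherwise, presentations of $L$ and $L'$ as stabilizations of $n\Lambda$ give two linear orders on $Z$. The ordered links are then isotopic if and only if these orders are equal, or $\Lambda$ is cyclic and they differ by a rotation.
\end{enumerate}
\end{theorem}

In particular, a closed leaf of a pre-Lagrangian torus is cyclic.

\subsection{Exceptional links}

Let $W$ be a solid torus in the knot type $K$ whose boundary is convex with $2k$ dividing curves of slope $q/p$. We will see that its $2k$ Legendrian divides are isotopic inside $W$ in pairs, and that the pairing is a diagram of $k$ disjoint {\em chords} in a disk. The complementary {\em regions} have alternating signs. A region is positive if the curves of slope $q/p$ in the corresponding annuli of $\partial W$ are positively transverse to $\xi$.

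For $k\geq 2$, a {\em leaf} is a region that is adjacent to only one chord. A leaf is {\em blocked} if no bypass in $W$ cancels the two divides at the ends of this chord. At most one leaf is blocked, and none is when $p=1$.

\begin{definition}\label{marking}
A {\em marking} $\mk$ of $W$ assigns to each $i\in\{1,\dots,n\}$ integers $a_i,b_i\geq 0$ and a {\em location}. The location is
\begin{itemize}
\item a chord, if $a_i=b_i=0$;
\item a positive region, if $a_i=0<b_i$;
\item a negative region, if $b_i=0<a_i$.
\end{itemize}
If $a_i,b_i>0$, there is no location. The marking also includes a linear order on the indices located at each chord.

Choose for each $i$ a chord $c_i$ that is equal or adjacent to its location, or any chord if there is no location. For each chord, take as many parallel copies of one of its divides, pushed into $W$, as there are indices assigned to it, and label them compatibly with $\mk$. Applying $S_+^{a_i}S_-^{b_i}$ to the $i$th knot gives an ordered link $L(W,\mk)$.

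The marking is {\em local} if all the $c_i$ can be chosen equal. It {\em fills} $W$ if, for every unblocked leaf, some index is located at that leaf or at its chord.
\end{definition}

We call $W$ {\em rigid} if $k\geq 2$ and $W$ is not contained in a concentric solid torus whose boundary is convex with fewer dividing curves. A rigid torus cannot be thickened to a different slope either.

\begin{theorem}[Classification of Exceptional Links]\label{exceptional}
The exceptional representatives of $K_{(np,nq)}$ are exactly the links $L(W,\mk)$ for which $W$ is rigid and $\mk$ is filling and not local. Two such links $L(W,\mk)$ and $L(W',\mk')$ are Legendrian isotopic as ordered links if and only if a contact isotopy of $S^3$ takes $W$ to $W'$ and $\mk$ to $\mk'$.
\end{theorem}

For a fixed $W$, the only identifications among markings therefore come from a group of rotations of the chord diagram.

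\begin{corollary}\label{simple}
The link $K_{(np,nq)}$ has exceptional representatives if and only if some rigid torus of slope $q/p$ in the knot type $K$ has at most $n$ unblocked leaves. It is Legendrian simple as an unordered link if and only if there is no such torus and $K_{(p,q)}$ is Legendrian simple.
\end{corollary}

So all representatives are ordinary, for all $n$, precisely when $K$ is $q/p$-minimally thickenable in the sense of \cite{CEM}. This is the case if $K$ is uniformly thick or if $q/p>\omega(K)$, which is why exceptional links do not appear in \cite{DET,CEMR}.

Call a transverse link {\em ordinary} if it is the positive push-off of an ordinary Legendrian link.

\begin{theorem}[Ordered Transverse Classification]\label{transverse}\leavevmode
\begin{enumerate}
\item An ordinary transverse representative of $K_{(np,nq)}$ is determined, as an ordered link, by the self-linking numbers of its components and the isotopy class of a component of largest self-linking number. This component can be any transverse representative of $K_{(p,q)}$, and the other self-linking numbers can be any odd integers not exceeding its own.
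\item The remaining transverse representatives are the push-offs of those links $L(W,\mk)$ in Theorem~\ref{exceptional} that have $b_i=1$ for all $i$. Two such push-offs are isotopic if and only if the Legendrian links are.
\end{enumerate}
\end{theorem}

\subsection{Cable links of positive torus knots}

Legendrian positive torus knots were classified in \cite{EH01}. Etnyre, LaFountain, and Tosun \cite{ELT}, extending \cite{EH05}, classified their cable knots and their non-thickenable neighborhoods $N_m^\pm$. The next theorem supplies the rest of the input for the theorems above.

\begin{theorem}\label{torus}
Let $K$ be a nontrivial positive $(u,v)$-torus knot, and put $w=uv-u-v$.
\begin{enumerate}
\item $K_{(np,nq)}$ has exceptional representatives if and only if $w=dq$ for an integer $d$ with $2\leq d\leq n$.
\item In that case they form two disjoint families, indexed by a sign $\epsilon$. In the family $\epsilon$, the invariants of each component are obtained by stabilization from
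\[
(tb,r)=\bigl(pq,\ \epsilon(pw-q)\bigr).
\]
Call a component {\em extremal} if no stabilization of sign $\epsilon$ is used. The ordered links in the family with given invariants correspond bijectively to the following data: a partition of the extremal components into $d$ nonempty sets, a cyclic order on these sets, and a linear order on the components with $tb=pq$ in each set.
\item Every representative of $K_{(p,q)}$ with $tb=pq$ is cyclic, except, when $q=w$, for the Legendrian divides of $N_p^\pm$. For $p=1$ the exception is the max-$tb$ representative of $K$.
\end{enumerate}
\end{theorem}

For example, each family contains $(n-1)!\binom nd$ ordered links all of whose components have $tb=pq$.

\begin{corollary}\label{brunnian}
For odd $n\geq 3$, the $(n,n)$-cable of the $(2,n+2)$-torus knot is neither Legendrian simple nor transversely simple as an unordered link, while each of its proper sublinks is both.
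\end{corollary}

For a general $K$, our classification takes as input the Legendrian representatives of $K_{(p,q)}$, the set of cyclic ones, and the rigid tori with their symmetries. The theorems show that all of these can be read off from the Legendrian cable links, so they cannot be dispensed with. We do not determine them in general, and we leave two questions open.

\begin{question}
Is every cyclic Legendrian knot in $S^3$ a leaf of a pre-Lagrangian torus?
\end{question}

\begin{question}
Which chord diagrams occur for rigid tori in $S^3$? Can a rigid torus have a blocked leaf?
\end{question}

\subsection{Outline}
Section~\ref{sec:background} collects what we need about convex tori, and Section~\ref{sec:destab} treats destabilization. In Section~\ref{sec:solid} we study cable links in an arbitrary tight solid torus. Section~\ref{sec:unordered} contains the main step: the result of reducing the number of dividing curves on a solid torus around the link is essentially independent of all choices. Section~\ref{sec:ordered} gives the ordered and transverse classifications, and Section~\ref{sec:torus} deals with positive torus knots.

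\section{Background and Preliminary Results}\label{sec:background}

We assume familiarity with convex surface theory as in \cite{EH01,Gi91,Ho00}. Contactomorphisms always preserve coorientations. By \cite{El}, every contactomorphism of $(S^3,\xi_{std})$ is contact isotopic to the identity.

\subsection{Convex tori}
Convex tori are taken to be in standard form, and we refer to their Legendrian divides as {\em divides}. Using Giroux flexibility, we change ruling slopes freely, and we do not distinguish tori that are isotopic through convex tori in the complement of the link under discussion. We use the following facts.

\begin{enumerate}
\item[(C1)] In a tight solid torus with meridional slope $\infty$, the dividing slopes of disjoint boundary-parallel convex tori are finite and weakly increase outward. Every rational slope below the boundary slope occurs. In particular, two disjoint such tori with equal slopes cobound a non-rotative layer \cite{Gi00,Ho00}.
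\item[(C2)] Let $T$ be the boundary of a tight solid torus, or a boundary component of a minimally twisting thickened torus with distinct boundary slopes. Then $T$ has a non-rotative collar whose other boundary component has two dividing curves \cite[Section~5]{Ho00}.
\item[(C3)] A Legendrian knot in $N(\Lambda)$ that is smoothly isotopic there to $\Lambda$ is Legendrian isotopic there to a stabilization of $\Lambda$ \cite{CDL,DG07}.
\item[(C4)] Let $A$ be a convex annulus whose Legendrian boundary curves $\gamma_0,\gamma_1$ both meet the dividing set. If a dividing arc has both ends on $\gamma_0$, then $\gamma_0$ destabilizes near $A$. If not, then $\gamma_1$ is isotopic near $A$ to a stabilization of $\gamma_0$ \cite{EH01,Ho00}.
\end{enumerate}

We also need a model for $N(\Lambda)$. For $\tau>0$, the quotient of
\begin{equation}\label{screw}
\bigl(D^2\times\R,\ \ker(\cos z\,dx-\sin z\,dy)\bigr)\quad\text{by}\quad (x+iy,z)\mapsto\bigl(e^{-2\pi i\tau}(x+iy),\,z+2\pi\tau\bigr)
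\end{equation}
is a standard neighborhood of its core $\Lambda$. The $z$-lines are Legendrian, and on the boundary they are rulings of slope $tb(\Lambda)+\tau$. Taking $\tau=-tw(\Lambda)$, we see that when $tw(\Lambda)<0$ the link $C_n(\Lambda)$ consists of any $n$ fibers of a Legendrian fibration over a disk. Hence its components can be permuted arbitrarily. When $tw(\Lambda)>0$, the ruling curves of $C_n(\Lambda)$ can be permuted arbitrarily in an invariant neighborhood of $\partial N(\Lambda)$, as in \cite{DET}.

\subsection{Invariant contact structures}
Let $\Sigma$ be a compact surface with nonempty boundary, and let $\ker(\beta+h\,d\theta)$ be an $S^1$-invariant contact structure on $\Sigma\times S^1$. Its {\em diagram} is $\Gamma=\{h=0\}$, and each complementary region has the sign of $h$. We assume that $\Gamma$ meets every boundary circle.

The fibers over $\Gamma$ are Legendrian, and the fibers over $n$ points of one arc form an $n$-copy. We orient the arcs so that $\beta$ is positive on them, which gives the order of this $n$-copy. The torus over a circle that meets $\Gamma$ transversely in a nonempty set may be taken to be convex, with its divides over the intersection points. When $\Sigma$ is an annulus, an arc of $\Gamma$ is {\em crossing} if it joins the two boundary circles.

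\begin{enumerate}
\item[(I1)] Every signed diagram is realized, and it determines the contact structure up to isotopy relative to the boundary \cite{Gi91,Gi01}. If $\Sigma$ is an annulus and $\Gamma$ consists of crossing arcs, we get an $I$-invariant neighborhood of a convex torus, which we call a {\em product}.
\item[(I2)] The structure is tight if and only if $\Gamma$ contains no homotopically trivial circle. This is Giroux's criterion \cite{Gi01,Ho00}.
\item[(I3)] A non-rotative layer is invariant, with the fibers parallel to the dividing curves. A tight invariant layer is non-rotative if and only if its diagram has a crossing arc. See \cite[Section~5]{Ho00} and \cite[Section~2]{HKM}.
\end{enumerate}

\begin{lemma}\label{cross}
Let $\gamma$ be an embedded arc in $\Sigma$ that has its interior in a region of sign $\pm$ and meets $\Gamma$ transversely at its endpoints. Let $e,e'$ be the fibers over the endpoints. Over any neighborhood of $\gamma$, the knot $S_\mp e$ is Legendrian isotopic to $S_\mp e'$, and also to a knot lying over a small disk in the interior of the region.
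\end{lemma}

\begin{proof}
By symmetry we may assume that the region is positive. Foliate a strip around $\gamma$ by arcs $\{z=\text{const}\}$ that are tangent to $\ker\beta$ near $\Gamma$. These lift to Legendrian arcs, which we use to retrivialize the bundle. The contact structure becomes $\ker(\cos y\,dz+\sin y\,d\theta)$, where $y$ is a coordinate along the arcs. The region is $\{0<y<\pi\}$, and $e,e'$ lie over the points with $z=0$ and $y=0,\pi$.

Choose an increasing homeomorphism $g\colon[-\delta,\delta]\to[0,2\pi]$ such that the arcs $\theta=-cz$ and $\theta=-cz+g(z)$ meet in cusps at both ends. For every $c\in\R$ they form an embedded front in the $(\theta,z)$-annulus, and this front lifts to a knot in $\{0<y<\pi\}$. For $c\gg0$ the knot is close to $e$ and its front is a zigzag with upward cusps, so it is $S_-e$. The symmetry $(y,z)\mapsto(\pi-y,-z)$ shows that for $c\ll 0$ it is $S_-e'$.
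\end{proof}

\subsection{Caps}
Let $M$ be tight, and let $T$ be a convex torus in $\partial M$ with divides $e_1,\dots,e_{2k}$ in cyclic order, where $k\geq2$. A {\em cap at $i$} is an invariant collar of $T$ whose diagram consists of $2k-2$ crossing arcs and one arc joining $e_i$ to $e_{i+1}$. This is the layer produced by a bypass that cancels $e_i$ and $e_{i+1}$. When a cap is removed, the remaining divides keep their names by means of the crossing arcs. If the diagram of a non-rotative collar has an arc with both ends on $T$, then an outermost such arc gives a cap.

The next lemma is a version of the Attach = Dig Principle of Honda, Kazez, and Mati\'c \cite{HKM}; see also \cite{Ho01}. It matters here that $M$ is not required to contain a rotative collar.

\begin{lemma}\label{caps}\leavevmode
\begin{enumerate}
\item Any two caps at $i$ are related by a contactomorphism of $M$ fixing $\partial M$.
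\item $M$ cannot have caps at both $i$ and $i+1$.
\item If $k\geq 3$ and $M$ has caps at $i$ and at $j\neq i$, then $T$ has an invariant collar whose diagram consists of both corresponding arcs and $2k-4$ crossing arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline E_l$ be an invariant layer, attached to the outside of $M$ along $T$, with one arc joining $e_l$ to $e_{l+1}$ and $2k-2$ crossing arcs. Suppose $M=M_i\cup E_i$, where $E_i$ is a cap at $i$. For $l=i\pm1$, the diagram of $E_i\cup\overline E_l$ consists of crossing arcs, so this layer is a product. Hence
\begin{equation}\label{dig}
M\cup\overline E_{i\pm1}\cong M_i .
\end{equation}
In particular $M\cup \overline E_{i+1}$ is tight. A cap at $i+1$ would make it overtwisted by (I2), which proves (2).

If $M=M_i'\cup E_i'$ is a second such decomposition, then \eqref{dig} gives a contactomorphism $M_i\to M_i'$. It is the identity on the other boundary components. On the new boundary torus it preserves the names of the divides and the identification of the first homology with $H_1(T)$. There it is therefore isotopic, through maps preserving dividing sets, to the restriction of the contactomorphism $E_i\to E_i'$ given by (I1). By Giroux flexibility the two maps can be glued, which proves (1).

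For (3), we have $j\neq i\pm1$ by (2). Put $l=i-1$ if $j=i+2$, and $l=i+1$ otherwise. Since $2k\geq6$, neither $j$ nor $j+1$ belongs to $\{i,i+1,l,l+1\}$. Thus the union of a cap at $j$ with $\overline E_l$ is a non-rotative collar of $M\cup\overline E_l$ in which an arc joins $e_j$ to $e_{j+1}$. The identification \eqref{dig} preserves the names of these two divides, so $M_i$ has a cap joining them. Its union with $E_i$ is the required collar.
\end{proof}

\subsection{Chains of tori}
A {\em chain} is a finite sequence of convex tori in which consecutive terms are disjoint and parallel. The following lemma is a form of isotopy discretization \cite{Co,Ho02}. The idea of controlling the slope by keeping a Legendrian curve on the tori is also used in \cite[Section~6]{DET}.

\begin{lemma}\label{chain}
Two smoothly isotopic convex tori $T_0,T_1$ in the interior of a tight manifold $M$ are connected by a chain.

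Suppose in addition that the isotopy matches their dividing slopes. Suppose also that an embedded annulus $A$, with interior disjoint from $T_0$, joins a curve of this slope on $T_0$ to a divide of a convex torus $B\subset\partial M$. Then every torus in the chain can be taken to have this slope.
\end{lemma}

\begin{proof}
Let $T_t$ be an isotopy. Each $T_t$ has arbitrarily close convex parallel copies on its positive side. Such a copy is also disjoint from and parallel to $T_{t'}$ for all $t'$ in an interval around $t$. Cover $[0,1]$ by finitely many of these intervals. If $t'$ lies in two of them, a sufficiently close convex copy of $T_{t'}$ is disjoint from and parallel to both chosen tori. This gives a chain.

If each $T_t$ is tangent to $\xi$ along a closed curve of the given slope, then each copy can be chosen to contain a Reeb push-off of this curve, and can be made convex relative to it. The push-off has zero twisting, so the copy has the given slope. It is therefore enough to connect $T_0$ to $T_1$ by isotopies with this property.

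Let $\psi_t$ be an ambient isotopy with $\psi_1(T_0)=T_1$ that fixes a collar of $B$. We may assume that $\psi_1$ takes a divide $e$ of $T_0$, disjoint from $A$, to a divide of $T_1$. We may also assume that $A$ contains a Legendrian push-off $F$ of the divide of $B$, lying in the collar. Push a finger of $T_0$ along $A$ to obtain a torus $T_0'$ that is tangent to $\xi$ along $F$. Now follow the finger move, then $\psi_t(T_0')$, and then the image under $\psi_1$ of the reversed finger move. These three isotopies are stationary near $e$, $F$, and $\psi_1(e)$, respectively.
\end{proof}

\subsection{Sleeves}
A {\em fibered solid torus} is a tight solid torus $W$ with convex boundary, together with an oriented {\em fiber slope} on $\partial W$ that winds $p\geq1$ times longitudinally. A {\em fiber link} in $W$ is an ordered Legendrian link that is smoothly isotopic to a union of regular fibers of the Seifert fibration with this slope. We measure $tw$ against the framing given by the fibration, and $r$ against a fixed trivialization of $\xi$. If $\Lambda$ is a fiber knot, then $N(\Lambda)$ is a fibered solid torus with $p=1$.

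We call $W$ {\em vertical} if its dividing curves have the fiber slope. We call it {\em tame} if it is not vertical or has two dividing curves.

A {\em sleeve} for a Legendrian representative $L$ of $K_{(np,nq)}$ is a fibered solid torus in $S^3$, in the knot type $K$ and with fiber slope $q/p$, in which $L$ is a fiber link.

\begin{lemma}\label{jsj}
Any two sleeves for $L$ are smoothly isotopic by an isotopy that fixes a neighborhood of $L$.
\end{lemma}

\begin{proof}
For a sleeve $W$, the manifold $W\setminus N(L)$ is Seifert fibered, has incompressible boundary, and is not a thickened torus. The JSJ piece of the exterior of $K$ that meets the boundary is Seifert fibered only when $K$ is composite or a $(u,v)$-cable. Its fiber slope is then $\infty$ or $uv$, respectively \cite{JS}. By \eqref{conv}, the fibration of $W\setminus N(L)$ does not extend across $\partial W$. So $W\setminus N(L)$ is the JSJ piece of the exterior of $L$ that contains $\partial N(L)$, and this piece is unique up to isotopy.
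\end{proof}

\section{Destabilizing Cable Links}\label{sec:destab}

In this section $L=(\Lambda_1,\dots,\Lambda_n)$ is a fiber link in a fibered solid torus $W$, and all isotopies take place in $W$. The arguments follow those of \cite[Section~5]{DET}, but they do not use any thickening.

\begin{lemma}\label{positive}
If $tw(\Lambda_1)=t>0$, then $L$ is obtained from $C_n(\Lambda_1)$ by stabilizing its ruling curves. In particular $tw(\Lambda_j)\leq -t$ for $j\geq2$.
\end{lemma}

\begin{proof}
Suppose $\Lambda_1\cup F$ is a fiber link. We claim that $tw(F)\leq -t$. If not, then after stabilizing $F$ we have $-t<tw(F)\leq0$. So $F$ lies on a convex torus bounding a neighborhood of $\Lambda_1$. Measure slopes on this torus so that $F$ has slope $0$ and the meridian has slope $\infty$. By (C1) the dividing slope is at least $t$. Each dividing curve then meets $F$ at least $t$ times, and so $tw(F)\leq-t$, a contradiction.

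Now join $\Lambda_2,\dots,\Lambda_n$ to ruling curves on $\partial N(\Lambda_1)$ by disjoint convex annuli. The ruling curves have $tw=-t$, so by the claim they do not destabilize in the complement of $\Lambda_1$. The lemma follows from (C4).
\end{proof}

\begin{lemma}\label{nonpositive}
If $tw(\Lambda_i)\leq0$ for all $i$, then $L$ is a stabilization either of some $C_n(\Lambda)$ with $tw(\Lambda)<0$, or of a union of divides of a boundary-parallel convex torus. In both cases the components of the destabilized link have equal classical invariants.
\end{lemma}

\begin{proof}
Destabilize components with $tw<0$ for as long as possible. Then put the link on a boundary-parallel convex torus $T$. Fold $T$ near each component with $tw=0$, so that such a component has a closed dividing curve on either side.

If the link and the dividing set formed a bigon, an innermost bigon would give a bypass and hence a further destabilization. So they intersect minimally, and we may take the components to be either all divides or all ruling curves. Divides of one torus have equal rotation numbers. In the second case, an annulus of rulings containing the link has the same characteristic foliation as an annulus of fibers in the model \eqref{screw}. Sliding the components together along this annulus identifies the link with $C_n(\Lambda)$, where $\Lambda$ is a ruling curve.
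\end{proof}

\section{Links in Solid Tori}\label{sec:solid}

The solid tori in this section may be virtually overtwisted, and they may have any number of dividing curves.

\subsection{Chord diagrams}
Let $W$ be vertical with $2k$ divides. Choose an oriented basis of $H_1(\partial W)$ in which the fibers have slope $0$, and the meridian has slope $\infty$ if $p=1$ and a slope less than $-1$ if $p>1$. We use this basis on all boundary-parallel tori.

By (C2) and (I3) we can write $W=U\cup E$, where $U$ is vertical with two dividing curves and $E$ is an invariant layer with two crossing arcs. Let $\widehat U$ be the invariant solid torus with meridional slope $\infty$ whose diagram is a single chord. It is a standard neighborhood of a fiber $e$. Then $\widehat W=\widehat U\cup E$ is an invariant solid torus whose diagram consists of $k$ chords. This is the {\em chord diagram} of $W$.

If $p=1$, then $W=\widehat W$. If $p>1$, then $\partial U$ has a collar in $U$ that is a basic slice with slopes $-1$ and $0$. This basic slice is $N(e)\setminus N(S_\pm e)$ for one of the signs. By Lemma~\ref{cross}, $W$ is therefore obtained from $\widehat W$ by a modification over a small disk in the interior of one region. We call this disk the {\em hole}, and we call the whole description a {\em model} of $W$.

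The first assertion below is a case of Honda's theorem on disk equivalence \cite{Ho01}.

\begin{lemma}\label{diagram}
The chord diagram does not depend on the model. If $k\geq2$, then every cap of $W$ is at a leaf, and removing the cap deletes this leaf and its chord. At most one leaf is blocked, and none is if $p=1$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k\geq 2$, then each of two given models contains a cap, say at $i$ and at $j$. If $k=2$, then $j\in\{i,i+2\}$ by Lemma~\ref{caps}(2), and the diagrams agree. Suppose $k\geq3$. By induction and Lemma~\ref{caps}(1), all models containing a cap at $i$ have the same diagram, and likewise for $j$. If $i\neq j$, then Lemma~\ref{caps}(3) gives a model containing both.

Any cap, together with a model of its complement, is a model of $W$. This gives the second assertion. Finally, a leaf whose chord lies in $E$ gives a cap. Only one chord passes through $\widehat U$, and for $k\geq2$ it bounds at most one leaf. If $p=1$, then all of $W$ is invariant, so this leaf also gives a cap.
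\end{proof}

\subsection{Markings}

\begin{proposition}\label{markings}
Let $W$ be vertical. Then $\mk\mapsto L(W,\mk)$ is a well-defined bijection from the markings of $W$ to the Legendrian isotopy classes, in $W$, of fiber links. It is natural under contactomorphisms of fibered solid tori.
\end{proposition}

\begin{proof}
{\em Step 1: The map is well defined.} In any model, $L(W,\mk)$ is obtained by stabilizing the fibers over points $x_i\in c_i$. The points can slide along their chords as long as their order is kept. If $b_i>0$, then Lemma~\ref{cross} lets us move $x_i$ to any unoccupied point on a chord of the adjacent positive region, using an arc that avoids the hole. If $a_i>0$, the same holds for the adjacent negative region. If both are positive, repeated moves take $x_i$ to any chord. So the isotopy class depends only on $\mk$. Naturality holds because Definition~\ref{marking} refers only to push-offs of divides.

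\smallskip
{\em Step 2: The map is onto.} Add to a fiber link $L$ a push-off of a divide of $\partial W$. The new component has $tw=0$, so by Lemma~\ref{positive} no component has $tw>0$. By Lemma~\ref{nonpositive}, $L$ is a stabilization of a union of divides of a torus $T$. The layer between $T$ and $\partial W$ is non-rotative, and hence invariant. Combining it with a model of the solid torus bounded by $T$ gives a model of $W$. In this model the divides of $T$ are fibers over the chords.

\smallskip
{\em Step 3: The map is injective when $p=1$.} Here $W=D^2\times S^1$ is invariant. The classical invariants determine $a_i$ and $b_i$. If $a_i=0$, then the positive transverse push-off of the $i$th component is the fiber over a point of the positive region adjacent to $c_i$.

We claim that fibers over points $x,x'$ of distinct positive regions $R,R'$ are not transversely isotopic. We use a template, as in \cite{HKM}. Attach an invariant collar in which the two ends of each arc of $R\cap\partial D^2$ are joined, and all other chords are extended by crossing arcs. Since $R'\neq R$, there are such other chords. Now $R$ has become a disk bounded by a closed curve, while $R'$ still reaches the boundary.

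The fiber over $x'$ can be moved arbitrarily close to the boundary, so its complement is overtwisted by (I2). On the other hand, a small disk around $x$ can be replaced by a once-punctured torus, with the invariant structure extended so that no dividing curves are added. To do this one only has to extend an exact area form and its primitive. The closed curve is then essential, so the result is tight by (I2). Hence the complement of the fiber over $x$ is tight, and the claim follows.

The same argument applies to negative regions. A chord is determined by its two adjacent regions, so the link determines all locations. To recover the orders, attach invariant layers that join neighboring ends of distinct chords until one chord remains. The result is a standard neighborhood of a Legendrian knot, and two fibers over a chord of $W$ form its $2$-copy. They cannot be interchanged there, by \cite{Tr}; see also \cite[Theorem~7.9]{DET}.

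\smallskip
{\em Step 4: The map is injective when $p>1$.} We show that the passage from $W$ to $\widehat W$ is canonical in the presence of the link. Let $L$ be a fiber link. Consider the vertical solid tori $U'\subset W\setminus L$ that are neighborhoods of the singular fiber of a fibration in which $L$ is a union of fibers. The Seifert fibration of $W\setminus N(L)$ is unique up to isotopy \cite{JS}, so all such $U'$ are smoothly isotopic in $W\setminus N(L)$.

Replace $U'$ by the invariant solid torus $\widehat{U'}$ with the same chord diagram. The result is an invariant solid torus with the chord diagram of $W$, and $L$ is a fiber link in it. By Steps 2 and 3, this gives a marking $\mk(L,U')$ of $W$.

If $U'\subset U''$ have parallel boundaries, then $\widehat{U'}\cup(U''\setminus U')$ is invariant and has the chord diagram of $U''$. By (I1) it is $\widehat{U''}$, and so $\mk(L,U')=\mk(L,U'')$. By Lemma~\ref{chain}, applied to $W\setminus N(L)$ with $B=\partial W$, any two choices of $U'$ are connected by a chain of vertical ones. Thus $\mk(L,U')$ does not depend on $U'$, and it is an isotopy invariant of $L$. For $L=L(W,\mk)$ we may take $U'$ to be the torus $U$ of a model, which shows that this invariant is $\mk$.
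\end{proof}

\begin{lemma}\label{remove}
Let $W$ be vertical with $k\geq2$, and let $L=L(W,\mk)$. There is a cap at a leaf $R$ that is disjoint from $L$ if and only if $R$ is unblocked and no index is located at $R$ or at its chord. In the solid torus that remains, $L$ has the same marking, and this marking is local if and only if $\mk$ is.
\end{lemma}

\begin{proof}
Suppose that $W'$ is the complement of a cap at $R$ and that $L\subset W'$. Extend a model of $W'$ over the cap. Proposition~\ref{markings} shows that $\mk$ is the marking of $L$ in $W'$, so it uses neither $R$ nor its chord $c$.

Conversely, suppose that $R$ is unblocked and that $\mk$ uses neither $R$ nor $c$. The other region adjacent to $c$ has a second chord $c'$, and every choice $c_i=c$ can be replaced by $c_i=c'$. This isotopes $L$ off the cap. The same replacement shows that a local marking stays local.
\end{proof}

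\subsection{Roots}

\begin{lemma}\label{relation}
If $tw(\Lambda)\leq0$, then $C_n(S_\pm\Lambda)$ is isotopic in $N(\Lambda)$ to the result of applying $S_\pm$ to every component of $C_n(\Lambda)$.
\end{lemma}

\begin{proof}
It suffices to show that $C_n(S_\pm\Lambda)$ is some stabilization of $C_n(\Lambda)$, since the classical invariants then determine which one. If $tw(\Lambda)=0$, apply Proposition~\ref{markings} to $N(\Lambda)$. If $tw(\Lambda)<0$, join $n$ ruling curves on $\partial N(S_\pm\Lambda)$ to ruling curves on $\partial N(\Lambda)$ by disjoint convex annuli. By (C3), the latter curves do not destabilize near the annuli, so (C4) applies.
\end{proof}

We define {\em ordinary in $W$} and {\em root in $W$} as in Definition~\ref{std}, with $\Lambda$ a fiber knot and with all isotopies taking place in $W$. A root with $tw>0$ is itself a component of the link, because the ruling curves cannot attain either maximum in \eqref{root}.

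\begin{proposition}\label{roots}
Let $W$ be any fibered solid torus, and let $L$ be a fiber link whose components all have $tw\leq0$.
\begin{enumerate}
\item If $W$ is tame, then $L$ is ordinary in $W$.
\item If $W$ is vertical, then $L$ is ordinary in $W$ if and only if its marking is local.
\item If $L$ is ordinary in $W$, then it has a root in $W$, and this root is unique up to Legendrian isotopy in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a vertical solid torus, every fiber knot is a stabilization of a divide. So (2) follows from Lemma~\ref{relation} and Proposition~\ref{markings}. This also gives (1) when $W$ is vertical with two dividing curves. Suppose $W$ is not vertical. By Lemma~\ref{nonpositive} it suffices to consider a union of divides of a torus $T$. By (C2), $T$ lies inside a vertical solid torus in $W$ with two dividing curves, and there the link is an $n$-copy. This proves (1), and it shows that we can take $tw(\Lambda)\leq0$.

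If $L$ is a stabilization of $C_n(\Lambda)$, then it lies in the tame solid torus $N(\Lambda)$. So we may assume that $tw(\Lambda)\leq 0$. If every component has been stabilized with the sign $\pm$, then Lemma~\ref{relation} lets us replace $\Lambda$ by $S_\pm\Lambda$. Repeating this produces a root.

We turn to uniqueness. First let $W$ be vertical. A root has the form $S_+^aS_-^be$, where $e$ lies over a chord $c$, $a=\min a_i$, and $b=\min b_i$. By Lemma~\ref{relation}, $L$ is a stabilization of $ne$. If $a=0$, then the location of a component with $a_i=0$ determines the positive region adjacent to $c$. If $b=0$, the negative region is determined in the same way. So the marking of $L$ determines the marking of the root.

Now let $W$ be tame, and let $\Lambda,\Lambda'$ be two roots. If one component attains both maxima in \eqref{root}, then both roots are isotopic to it. Otherwise, choose one component for each maximum and discard the rest. We may thus assume that $n=2$ and that both components have $tw<0$.

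Consider the annuli in $W\setminus N(L)$ that are isotopic to unions of regular fibers and join a ruling curve of $\partial N(\Lambda_1)$ to a ruling curve of $\partial N(\Lambda_2)$. These ruling curves are Legendrian isotopic to $\Lambda_1$ and $\Lambda_2$. After isotoping the roots, we may assume that $L$ lies in both $N(\Lambda)$ and $N(\Lambda')$. So there are such annuli $A\subset N(\Lambda)$ and $A'\subset N(\Lambda')$.

They are connected by a sequence $A=A_0,\dots,A_m=A'$ of such annuli in which consecutive terms are disjoint. For isotopic annuli this follows from compactness, as in Lemma~\ref{chain}. In general, isotopy classes correspond to arcs in the base that avoid the cone point, and any two arcs joining two given boundary circles are connected by a sequence of consecutively disjoint such arcs, for example by a unicorn path \cite{HPW}.

Choose thin solid torus neighborhoods $V_j$ of the $A_j$, with consecutive ones disjoint. Apply Lemma~\ref{nonpositive} to the link $\partial A_j$ in $V_j$. This gives a Legendrian core $F_j$ of $V_j$ with $tw(F_j)\leq0$ and
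\[
tb(F_j)\pm r(F_j)\geq tb(\Lambda)\pm r(\Lambda).
\]
So $F_j$ has a unique stabilization $G_j$ with the classical invariants of $\Lambda$. By (C3), $G_0$ is isotopic to $\Lambda$ and $G_m$ is isotopic to $\Lambda'$. Each $F_j\cup F_{j+1}$ is a fiber link in $W$, so by (1) its components are stabilizations of a single knot. Hence $G_j$ is isotopic to $G_{j+1}$, and $\Lambda$ is isotopic to $\Lambda'$.
\end{proof}

\section{Unordered Classification and Exceptional Links}\label{sec:unordered}

We return to $S^3$. Let $L$ be a Legendrian representative of $K_{(np,nq)}$ whose components all have $tw\leq0$. Two sleeves for $L$ are {\em equivalent} if they are related by a contactomorphism of $S^3$ that preserves each oriented component of $L$. They are {\em nested} if their boundaries cobound a thickened torus disjoint from $L$.

A {\em reduction} of a vertical sleeve $W$ is obtained by adding a cap of its exterior, or by removing a cap of $W$ that is disjoint from $L$. A vertical sleeve with no reduction is {\em reduced}. By (C2) and (I3), a vertical solid torus with at least four dividing curves is rigid exactly when its exterior has no cap. Together with Lemma~\ref{remove}, this shows that there are two kinds of reduced sleeves: those with two dividing curves, and rigid tori that are filled by the marking of $L$.

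Two sleeves are {\em adjacent} if they are reductions of one vertical sleeve with four dividing curves. Let $\approx$ be the equivalence relation on reduced sleeves generated by equivalence and adjacency. On rigid sleeves it is just equivalence. The next proof follows the pattern of Newman's diamond lemma \cite{Ne}.

\begin{proposition}\label{diamond}
The reduced sleeves obtained from a vertical sleeve $W$ by successive reductions all lie in one $\approx$-class $[W]$. If $W$ and $W'$ are nested vertical sleeves, then $[W]=[W']$.
\end{proposition}

\begin{proof}
Let $W$ have $2k$ dividing curves. For $k\leq2$ the first assertion holds by definition. For $k\geq3$ we use induction. Equivalent sleeves have equivalent reductions, so it suffices to show that any two reductions $W_1,W_2$ of $W$ either are equivalent or have equivalent reductions.

If the two caps lie on the same side of $\partial W$, apply Lemma~\ref{caps} to the exterior of $W$ or to $W\setminus N(L)$. Caps at the same position give equivalent sleeves. For caps at different positions, the collar in Lemma~\ref{caps}(3) factors into two caps in either order. This gives a common reduction, up to equivalence.

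Now suppose that there is an outer cap at $i$ and an inner cap at $j$. Their union is an invariant layer between $\partial W_1$ and $\partial W_2$. By (I2) we have $j\neq i$. If $j=i\pm1$, then the layer is a product, and $W_1$ and $W_2$ are equivalent. Otherwise its diagram has one boundary-parallel arc on each side and $2k-4\geq2$ crossing arcs. Take a core circle that meets each crossing arc once and misses the other arcs. The torus over it bounds a common reduction of $W_1$ and $W_2$.

For the second assertion, the layer between $\partial W$ and $\partial W'$ is invariant and has crossing arcs, by (C1) and (I3). Take a core circle as above. Up to equivalence, the sleeve bounded by the torus over it is obtained from each of $W$ and $W'$ by successive reductions.
\end{proof}

\begin{corollary}\label{unique}
If $L$ has a rigid reduced sleeve $W$, then every sleeve for $L$ is vertical, and every reduced sleeve is equivalent to $W$.
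\end{corollary}

\begin{proof}
By Lemmas~\ref{jsj} and~\ref{chain}, any sleeve is connected to $W$ by a sequence of consecutively nested sleeves. As long as these are vertical, their class is $[W]$. If one of these vertical sleeves were nested with a non-vertical one, then by (C2) it would also be nested with a vertical sleeve that has two dividing curves. No such sleeve belongs to $[W]$. So all the sleeves in the sequence are vertical and have class $[W]$.
\end{proof}

\begin{lemma}\label{ordinarysleeve}
Let $\Lambda$ be a root of $L$. Then $L$ is ordinary in some sleeve that is either non-vertical or reduced, and its root in that sleeve is isotopic in $S^3$ to $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $L\subset N(\Lambda)$. Choose a sleeve that contains $N(\Lambda)$ and in which $\Lambda$ is a fiber knot. If it is vertical, reduce it repeatedly. By Lemma~\ref{remove} and Proposition~\ref{roots}(2), $L$ is ordinary in the sleeve at each stage. For two consecutive sleeves, a root in the smaller one is also a root in the larger one. So by Proposition~\ref{roots}(3), the isotopy class of the root does not change.
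\end{proof}

\begin{proof}[Proof of Theorem~\ref{unordered}]
Part (1) follows from Lemmas~\ref{positive} and~\ref{nonpositive}. If some component has $tw>0$, then by Lemma~\ref{positive} it is a root. It is the only root, since a root with $tw>0$ is a component. So for part (2) we may assume that all components have $tw\leq0$. A root exists by Proposition~\ref{roots}(3).

Suppose $L$ has a rigid reduced sleeve. Then uniqueness follows from Lemma~\ref{ordinarysleeve}, Corollary~\ref{unique}, and Proposition~\ref{roots}(3).

Suppose instead that every reduced sleeve has two dividing curves. For a tame sleeve $W$, let $\rho(W)$ be the isotopy class in $S^3$ of the root of $L$ in $W$. By Proposition~\ref{roots}, $\rho$ is well defined, and it agrees on tame sleeves that are nested or equivalent.

We check that $\rho(W_1)=\rho(W_2)$ when $W_1,W_2$ are reductions of a sleeve $W$ with four dividing curves. If one is inside $W$ and the other is outside, then they are nested. If both are inside, then both roots are roots in $W$, and Proposition~\ref{roots}(3) applies. If both are outside, let $e$ be a divide of $W$. Each $W_i$ has only one chord, so by Proposition~\ref{markings} the root in $W_i$ is a stabilization of $e$. The two roots have the same invariants, so they are isotopic.

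Thus $\rho$ is constant on $\approx$-classes, and we can extend it to all vertical sleeves by means of $[W]$. It agrees on nested vertical sleeves by Proposition~\ref{diamond}. If a vertical sleeve is nested with a non-vertical one, then (C2) gives a tame vertical sleeve between them, so $\rho$ agrees on these too. By Lemmas~\ref{jsj} and~\ref{chain}, $\rho$ is constant. By Lemma~\ref{ordinarysleeve}, every root represents this constant class. This proves (2).

For (3), the conditions are necessary by (2). Conversely, they imply that both links are obtained from $C_n(\Lambda)$ by the same stabilizations, up to a permutation of the components. If $tw(\Lambda)\neq0$, this permutation is realized by an isotopy, as noted after \eqref{screw}. If $tw(\Lambda)=0$, apply Proposition~\ref{markings} to $N(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}]
The components of an exceptional link $L$ have $tw\leq0$, and $L$ has no tame sleeve by Proposition~\ref{roots}(1). So it has a rigid reduced sleeve $W$, and $L=L(W,\mk)$ for a filling marking $\mk$. This marking is not local, by Proposition~\ref{roots}(2).

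Conversely, let $W$ be rigid and let $\mk$ be filling. Then $W$ is a reduced sleeve for $L(W,\mk)$. If this link is ordinary, then by Lemma~\ref{ordinarysleeve} and Corollary~\ref{unique} it is ordinary in $W$. Hence $\mk$ is local.

Finally, suppose that $L(W,\mk)$ and $L(W',\mk')$ are isotopic. By Corollary~\ref{unique}, some contactomorphism of $S^3$ takes one link to the other and takes $W$ to $W'$. By Proposition~\ref{markings} it takes $\mk$ to $\mk'$, and by \cite{El} it is the end of a contact isotopy. The converse follows from naturality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{simple}]
Distinct leaves have distinct chords, so a filling marking needs at least one index for each unblocked leaf. Conversely, if there are at most $n$ unblocked leaves, we can place the indices on chords so that the chord of every unblocked leaf is used and at least two chords are used. This marking is filling and not local. The second assertion now follows from Theorem~\ref{unordered}, since $C_n(\Lambda)$ has root $\Lambda$.
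\end{proof}

\section{Ordered Classification}\label{sec:ordered}

Let $W$ be a vertical solid torus with four dividing curves, and suppose that $W_1$ and $W_2$ are obtained from it by adding caps of the exterior at different positions. We then say that $W_1$ and $W_2$ differ by a {\em switch}.

Let $c,c'$ be the oriented chords of $W$. By (I2), an outer cap cannot join the two ends of one chord. So one of the caps joins the end of $c$ to the start of $c'$, and the other joins the end of $c'$ to the start of $c$. A union of fibers over $c\cup c'$ is therefore an $n$-copy in both $W_1$ and $W_2$. The two orders differ by the rotation that exchanges the block of fibers over $c$ with the block over $c'$.

\begin{lemma}\label{switch}
Let $tw(\Lambda)=0$, and suppose that a Legendrian isotopy realizes a nontrivial permutation $\sigma$ of $L=n\Lambda$. Then $\sigma$ is cyclic. Moreover, $L$ has a vertical sleeve with two dividing curves, and every such sleeve admits a switch.
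\end{lemma}

\begin{proof}
The knot $\Lambda$ is a divide of a convex torus bounding a solid torus in the knot type $K$. Enlarging this solid torus slightly gives a vertical sleeve in which $L$ lies over one chord, in its given order. Reductions preserve this property, so there is a reduced sleeve $W$ that has it. Let $\phi$ be a contactomorphism of $S^3$ that realizes $\sigma$. Then $\phi(W)$ is also a reduced sleeve for $L$. In it, $L$ lies over one chord in the permuted order.

By Proposition~\ref{markings}, equivalent sleeves give the same order. So $W$ and $\phi(W)$ are not equivalent, and by Corollary~\ref{unique} they have two dividing curves.

Apply Lemma~\ref{chain} to the exterior of $L$, with $B=\partial N(\Lambda_1)$. This is possible because $tw(\Lambda_1)=0$, so that the divides of $B$ are fibers. We find that $W$ and $\phi(W)$ are connected by a chain of vertical sleeves. By Proposition~\ref{diamond}, $W\approx\phi(W)$.

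Now let $W_1,W_2$ be reductions of a sleeve $W_0$ with four dividing curves. If one is inside $W_0$ and the other is outside, then they cobound a product and are equivalent. If both are inside, then $L$ lies over one chord of $W_0$, and by Lemma~\ref{remove} both reductions delete the other chord. So they are equivalent by Lemma~\ref{caps}(1). If both are outside, then they are equivalent or differ by a switch.

Hence $W$ and $\phi(W)$ are related by equivalences and switches, and so $\sigma$ is a rotation. Since $\sigma$ is nontrivial, there is at least one switch, and the first switch takes place at a sleeve equivalent to $W$. The same argument applies to any other vertical sleeve with two dividing curves, since $\phi$ also changes the order that this sleeve gives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ordered}]
Suppose that some nontrivial permutation of some $n\Lambda$ is realized. By Lemma~\ref{switch}, $\Lambda$ is isotopic to a divide of a torus $W_1$ that admits a switch. By Proposition~\ref{markings}, it is then isotopic to each divide of the underlying torus $W$ with four dividing curves.

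Conversely, suppose that $\Lambda$ is isotopic to a divide of such a $W$. For any $n$, take one fiber over $c$ and $n-1$ fibers over $c'$. This link is isotopic to $n\Lambda$ in two ways that differ by a generator of the cyclic group. So all cyclic permutations are realized, and by Lemma~\ref{switch} no others are. This proves (1).

For (2), first suppose that $tw(\Lambda)\neq0$. Then $Z$ is empty, and the isotopy in the proof of Theorem~\ref{unordered}(3) respects the labels. Now suppose that $tw(\Lambda)=0$. By Proposition~\ref{markings}, applied to $N(\Lambda)$, an ordered stabilization of $n\Lambda$ is determined by its classical invariants and the order on $Z$. If $\Lambda$ is cyclic, then rotating $n\Lambda$ before stabilizing produces every rotation of the order on $Z$. So the conditions are sufficient. They are necessary by (1), applied to the sublink indexed by $Z$.
\end{proof}

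\begin{proof}[Proof of Theorem~\ref{transverse}]
Ordered transverse links correspond to ordered Legendrian links up to negative stabilization of their components \cite{EFM,EH01}. Stabilizations of ordinary links are ordinary.

Take two ordinary transverse links with the same data, and suppose that the first component has the largest self-linking number. Choose ordinary Legendrian approximations. Negatively stabilize their first components until these are Legendrian isotopic and have $tw<0$. Then negatively stabilize the other components until corresponding ones have equal invariants, with $tb+r$ smaller than that of the first component. The first component is now the root of each link, and no component has $tw=0$. By Theorem~\ref{ordered}(2) the links are isotopic. All possible data are realized by stabilizations of the links $C_n(\Lambda)$ with $tw(\Lambda)<0$. This proves (1).

Every Legendrian approximation of one of the remaining links is exceptional. Choose one, together with a vertical sleeve, and negatively stabilize each component so that all $b_i>0$. Reducing the sleeve does not change the $a_i$ or the $b_i$. We obtain a link $L(W,\mk)$ as in Theorem~\ref{exceptional} with all $b_i>0$. Changing the $b_i$ within the positive integers affects neither the push-off nor the locations, so we may take $b_i=1$.

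Negative stabilizations of such a link have the same $W$, the same $a_i$, and the same locations. By Theorem~\ref{exceptional} they are exceptional, so the push-off is not ordinary. By the same theorem, if two such links have a common negative stabilization, then a contact isotopy matches their tori and their markings.
\end{proof}

\section{Cable Links of Positive Torus Knots}\label{sec:torus}

Let $K$ be a nontrivial positive $(u,v)$-torus knot, and let $w=uv-u-v$. We use the following results from \cite[Theorems~1.11 and~1.12, and Section~3]{ELT}; see also \cite{La}. Slopes in \cite{ELT} are the reciprocals of ours.

\begin{theorem}[Etnyre, LaFountain, and Tosun]\label{elt}
For $m\geq1$ there are solid tori $N_m^\pm$ in the knot type $K$, with $2\gcd(m,w)$ dividing curves of slope $w/m$, that have the following properties. Here $N_1^+=N_1^-$ is a standard neighborhood of the max-$tb$ representative of $K$.
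\begin{enumerate}
\item[(a)] Up to contact isotopy, every solid torus in the knot type $K$ with convex boundary lies in some $N_m^\pm$. No $N_m^\pm$ thickens to a different slope.
\item[(b)] $N_m^\pm$ is universally tight. It has a convex meridional disk whose $m$ dividing arcs cut off half-disks of sign $\pm$.
\item[(c)] The exterior of $N_m^\pm$ is the union of standard neighborhoods $V_1,V_2$ of the components of a Legendrian Hopf link and an $I$-invariant neighborhood of a convex annulus $A$. This annulus joins ruling curves on $\partial V_1$ and $\partial V_2$ that are $(u,v)$-torus knots, and all its dividing curves run from one boundary component to the other.
\item[(d)] If $\gcd(m,w)>1$, then every concentric solid torus in $N_m^\pm$ with fewer than $2\gcd(m,w)$ dividing curves thickens to $N_1^\pm$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fibration}
The exterior of $N_m^\pm$ has a Seifert fibration with Legendrian fibers. There is a contactomorphism of $S^3$ that preserves $N_m^\pm$ and takes each divide $e_i$ to $e_{i+2}$.
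\end{lemma}

\begin{proof}
The ruling slopes in (c) are positive, and the cores of the $V_i$ have negative $tb$. So \eqref{screw} extends the rulings to Legendrian Seifert fibrations of neighborhoods of the $V_i$. By Giroux flexibility, we may take $A$ to be foliated by Legendrian circles that are fibers near $\partial A$. We may also take the contact vector field transverse to $A$ to preserve the fibrations near $\partial A$. Its flow then extends the fibrations over the neighborhood of $A$.

Move each point along its fiber until the contact plane has made one full turn. In the local models this is the map $z\mapsto z+2\pi$, so it is a contactomorphism of the exterior. Along a boundary fiber, consecutive divides are half a turn apart. Hence this map or its inverse takes $e_i$ to $e_{i+2}$. The dividing set in (b) is unchanged by this rotation, and it determines the tight contact structure on $N_m^\pm$. So the map extends over $N_m^\pm$.
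\end{proof}

\begin{lemma}\label{stars}
The rigid tori in the knot type $K$ are the $N_m^\pm$ with $d=\gcd(m,w)\geq2$. The chord diagram of such a torus consists of $d$ unblocked leaves of sign $\pm$ around one central region. If $q/p=w/m$, then its divides have $r=\pm(pw-q)$.
\end{lemma}

\begin{proof}
By (a) and (d), a solid torus that does not thicken to a different slope lies in an $N_m^\pm$ of the same slope and has at least $2d$ dividing curves. This applies to every thickening of $N_m^\pm$, so $N_m^\pm$ is rigid when $d\geq2$. It also applies to a rigid torus $W$. The diagram of the layer $N_m^\pm\setminus W$ has no arc with both ends on $\partial W$, and $W$ has at least $2d$ divides. So the layer is a product.

Each half-disk in (b) gives a bypass, and hence a cap at a leaf of sign $\pm$. The boundary of the meridional disk crosses all the annuli between consecutive divides. We therefore get caps at all $d$ positions of this sign, and this determines the diagram.

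The winding of the ruling direction, relative to a trivialization of $\xi_{std}$, defines a homomorphism $H_1(\partial N_m^\pm)\to\Z$. It does not depend on the ruling slope, and it computes the rotation numbers of rulings and divides \cite[Section~4]{EH01}. By (b), its value on the meridian is $\pm(m-1)$. Its value on the Seifert longitude is $0$, because the Legendrian fibers extend the ruling direction over the exterior. Since $m=dp$ and $w=dq$, a divide has $r=\pm q(m-1)=\pm(pw-q)$.
\end{proof}

\begin{lemma}\label{noswitch}
If $\gcd(m,w)=1$, then $N_m^\pm$ admits no switch.
\end{lemma}

\begin{proof}
Suppose that the exterior $X$ of a solid torus with four dividing curves has caps $E_1$ and $E_3$ at $1$ and $3$, and that $X\setminus E_1$ is the exterior of $N_m^\pm$. By \eqref{dig} and Lemma~\ref{fibration}, $X'=X\cup\overline E_2$ has a Legendrian Seifert fibration. The cover of $X'$ corresponding to $\pi_1(\partial X')$ is a Legendrian circle bundle over a surface with infinite cyclic fundamental group.

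The collars $\overline E_2\cup E_1$ and $\overline E_2\cup E_3$ lift to collars of the compact boundary component of this cover. Both lifts lie over a compact annulus. A Legendrian circle bundle over an annulus is a fiberwise cover of the bundle of contact elements of the annulus, so it is a product.

It follows that the lift of $\partial X$ has a non-rotative collar $Y$ that contains caps at both $1$ and $3$ and has two dividing curves on its other boundary. The diagram of $Y$ has exactly one arc that is not crossing. By Lemma~\ref{caps}(2), this arc is at some $i\in\{1,3\}$. The diagram of $Y\cup\overline E_{i+2}$ then has no closed curve, so $Y\cup\overline E_{i+2}$ is tight by (I2). But the cap at $i+2$ makes it overtwisted, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
We have $q/p=w/m$ with $\gcd(m,w)=d$ exactly when $w=dq$ and $m=dp$. So (1) follows from Lemma~\ref{stars} and Corollary~\ref{simple}.

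For (2), apply Theorem~\ref{exceptional} to $N_m^\epsilon$. The two tori are distinguished by the rotation numbers of their divides. An extremal component is located at a leaf or at its chord. Every other component is located at the central region or has no location. A marking fills exactly when each of the $d$ leaves receives an extremal component, and such a marking is not local. By Lemma~\ref{fibration}, all $d$ rotations of the diagram are realized. This gives the stated data.

For (3), let $tw(\Lambda)=0$. As in the proof of Lemma~\ref{switch}, $2\Lambda$ has a reduced sleeve $W$ in which its marking is local. By Lemma~\ref{stars}, a local marking cannot fill a rigid torus. So $W$ has two dividing curves, and $\Lambda$ is isotopic to its divides.

If $W$ does not thicken to a different slope, then (a) and (d) give $q=w$ and $W=N_p^\pm$. The divides of these tori are not cyclic, by Lemmas~\ref{switch} and~\ref{noswitch}.

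Otherwise, by (a) and (b), $W$ lies in a universally tight solid torus of larger slope. Then $\partial W$ lies in a universally tight, minimally twisting thickened torus whose boundary slopes are on opposite sides of $q/p$. When $p=1$, we arrange this by choosing a basic slice inside $W$ with the same sign as one outside. By \cite[Lemma~2.9 and Remark~2.10]{DET}, the divides of $\partial W$ are leaves of a pre-Lagrangian torus. So $\Lambda$ is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{brunnian}]
Here $w=n$ and $p=q=1$, so $d=n$. By Theorem~\ref{torus}(1), all representatives of the proper sublinks are ordinary. Torus knots are Legendrian and transversely simple \cite{EH01}, so these sublinks are simple by Theorems~\ref{unordered} and~\ref{transverse}.

Now take one fiber over each chord of $N_n^+$. This link is exceptional, and each component has $(tb,r)=(1,n-1)$. These are also the invariants of the $n$-copy of one of its components, which is ordinary. After one negative stabilization of each component, the components are located at the $n$ positive leaves. By Theorem~\ref{transverse}(2), the transverse push-offs of the two links are therefore not isotopic either.
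\end{proof}

\end{document}
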